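\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Hx}{\mathbb H}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\Pnr}{\mathcal P_n(r)}
\newcommand{\vac}{|0\rangle}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dia}{\diamondsuit}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\title[Hilbert schemes and Young's lattice]
{Hilbert schemes of points, Young's lattice and wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

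\begin{abstract}
A short proof is given of the theorem of Qin and Wang which identifies
the equivariant and ordinary cohomology rings of Hilbert schemes of
points on a type $A$ minimal resolution with the class algebras of
wreath products and their associated graded rings. We show that four
elementary properties of Nakajima's operators force the fixed point
classes to be Schur functions. The affine plane case and the Heisenberg
relations are proved along the way, and the connection with the
$2$-Toda hierarchy follows.
\end{abstract}

\maketitle

\section{\bf Introduction}

Since the work of Nakajima \cite{Na1} and Grojnowski \cite{Gro}, the
cohomology of the Hilbert schemes $\Xn$ of points on a surface $X$ has
been studied through operators which add and remove points. For
$X=\C^2$, this led Lehn and Sorger \cite{LS} and Vasserot \cite{Vas}
to describe the cup product in terms of the symmetric groups.

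Let $\G\subset SL_2(\C)$ be cyclic of order $r$, let $X$ be the minimal
resolution of $\C^2/\G$ with its symplectic action of $T=\C^*$, and let
$R(\G_n)$ be the class algebra of $\G_n=\G^n\rtimes S_n$. The main
result of Qin and Wang \cite[Theorems 3.4 and 3.5]{QW} is a pair of
explicit ring isomorphisms
$$
H_T^{2n}(\Xn)\cong R(\G_n),\qquad H^*(\Xn)\cong\operatorname{gr}R(\G_n).
$$
The first takes normalized fixed point classes to irreducible
characters and intertwines two Heisenberg actions. The second makes
explicit an isomorphism whose existence is due to Etingof and Ginzburg
\cite{EG}. The goal of this paper is a simpler proof of this result.

The difficulty is to show that Nakajima's operators act on fixed point
classes as power sums act on Schur functions. In \cite{QW} this is
quoted from \cite{Vas} for $r=1$, and then extended to $r=2$ and to
$r>2$. Vasserot's proof (cf.\ also \cite{Na4}) goes through a third
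basis, given by Lagrangian subvarieties $L^\la C$ attached to a curve.
It needs their closure order and tangent weights, together with
Nakajima's computation of the intersection multiplicities which
identifies them with the monomial symmetric functions \cite{Na2,Na3}.
Another route, taken in \cite{LS,CE}, rests on the commutators of
Nakajima's operators with the boundary divisor \cite{Le}.

We use neither the Lagrangian basis nor the boundary divisor. The only
matrix coefficients we compute are those between one-column diagrams,
where the correspondence is the graph of a polynomial map. Parseval's
identity then gives the constants in the Heisenberg relations, and
shows that a column corresponds to an elementary symmetric function.
All other diagrams are determined by the fact that adding points can
only enlarge a subscheme. This deduction,
Proposition~\ref{prop:rigid}, is the step we believe to be new.

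The remaining ideas come from earlier work. The dimension count for
commutators is Nakajima's \cite{Na1}, applied to the two coordinate
axes as in \cite{Vas,Na4}; we give it in full. The one-column
coefficient is a fixed point form of \cite[Lemma 9.21]{Na2}. The
Heisenberg constants were determined by other means in
\cite{ES2,Gro,Na2}. Concluding from orthogonality and triangularity is
as in \cite{Na3,Vas}, and factoring over the fixed points of a toric
surface is standard (cf.\ \cite{CO}). Symmetric functions attached to
Heisenberg modules with a chosen basis are studied in \cite{La}. Once
the Schur functions are identified, we proceed essentially as in
\cite{Vas,LQW,QW}.

The plan of the paper is the following. Section~\ref{sec:hilb}
identifies the fixed point classes with Schur functions.
Section~\ref{sec:isom} derives the two ring isomorphisms.
Section~\ref{sec:tau} recovers the $\tau$-functions of
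\cite[Theorem 5.5]{QW}, with two normalizations corrected.

\section{\bf Hilbert schemes and Schur functions}\label{sec:hilb}

\subsection{The minimal resolution and its Hilbert schemes}

Let $S$ be the plane on whose points $T$ acts by
$s(x,y)=(s^{-r}x,s^ry)$. The surface $X$ is covered by $T$-stable
charts $X_0,\dots,X_{r-1}$ isomorphic to $S$, whose origins $\xi_i$ are
the fixed points (cf.\ \cite{IN}). For $1\le i<r$, the exceptional
curve $\Sigma_i$ is the union of the $x$-axis of $X_{i-1}$ and the
$y$-axis of $X_i$. Cohomology has complex coefficients. We write
$H_T^*(\mathrm{pt})=\C[t]$ and put $u=rt$.

Let $\Pnr$ be the set of $r$-tuples $\la=(\la^0,\dots,\la^{r-1})$ of
partitions of total size $n$. Let $h(\la)$ be the product of the hook
lengths $h(\square)$ of all cells of $\la$, and set
$\deg\la=n-\ell(\la^0)$. We quote three classical facts.

\begin{itemize}
\item[(F1)] $\Xn$ is smooth of dimension $2n$ and the Hilbert--Chow
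morphism is proper \cite{Fo}. The subschemes of length $l\ge1$
supported at a given point form an irreducible variety of dimension
$l-1$ \cite{Br}.
\item[(F2)] The fixed points of $\Xn$ are the subschemes $\xi_\la$,
$\la\in\Pnr$, given at $\xi_i$ by the ideal
$(y^{\la^i_1},xy^{\la^i_2},x^2y^{\la^i_3},\dots)$. The tangent weights
at $\xi_\la$ are $\pm h(\square)u$, $\square\in\la$
(\cite{ES1}, \cite[Proposition 5.8]{Na2}).
\item[(F3)] $\Xn$ has no odd cohomology, and $\dim H^{2d}(\Xn)$ is the
number of $\la\in\Pnr$ with $\deg\la=d$ (G\"ottsche's formula
\cite{GS}).
\end{itemize}
Note also that if $B_j\subset X$ are disjoint and open in the classical
topology, then taking unions identifies $\prod_jB_j^{[n_j]}$ with an
open subset of $X^{[\sum n_j]}$.

\subsection{Fixed point classes and correspondences}\label{sub:fixed}

By (F3), $H_T^*(\Xn)$ is a free $\C[t]$-module, generated in degrees at
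most $2n$, whose quotient by $t$ is $H^*(\Xn)$. Hence
$\Hx_n=H_T^{2n}(\Xn)$ is the whole degree $2n$ part of
$H_T^*(\Xn)[t^{-1}]$. It is a ring under
$\alpha\star\beta=t^{-n}\alpha\cup\beta$. By the localization theorem
and (F2), it has the basis
$$
[\la]=(-u)^{-n}h(\la)^{-1}[\xi_\la],\qquad\text{with}\quad
[\la]|_{\xi_\mu}=\delta_{\la\mu}\,u^nh(\la).
$$
This basis is orthonormal for the form
$\langle\alpha,\beta\rangle=(-1)^n\int\alpha\cup\beta$, the integral
being defined by localization. Thus
\begin{equation}\label{eq:star}
\langle\alpha,[\la]\rangle=\frac{\alpha|_{\xi_\la}}{u^nh(\la)},\qquad
[\la]\star[\mu]=\delta_{\la\mu}\,r^nh(\la)\,[\la].
\end{equation}
Put $\Hx=\bigoplus_n\Hx_n$ and $\vac=1\in\Hx_0$.

A class $K$ of degree $2(a+b)$ in
$H_T^*(X^{[a]}\times X^{[b]})[t^{-1}]$ gives an operator
$\Hx_b\to\Hx_a$ by
$[\xi_\la]\mapsto K|_{X^{[a]}\times\xi_\la}$, that is,
\begin{equation}\label{eq:matrix}
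\langle K[\la],[\mu]\rangle
=\frac{(-1)^b\,K|_{(\xi_\mu,\xi_\la)}}{u^{a+b}\,h(\mu)\,h(\la)}.
\end{equation}
For a cycle which is proper over $X^{[a]}$, this is the usual action of
a correspondence. The diagonal acts as the identity, and the transpose
of $K$ acts as $(-1)^{a-b}$ times the adjoint. If $Z,Z'$ are invariant
cycles of middle dimension and $\pr_{13}$ is proper on their fiber
product, then the convolution
$Z\circ Z'=\pr_{13*}(\pr_{12}^*Z\cdot\pr_{23}^*Z')$ acts as the product
of the two operators. This is the localization formula on the middle
factor.

\subsection{Nakajima operators}\label{sub:nak}

For $m>0$ and a smooth connected closed $T$-stable subvariety
$Y\subset X$, set
$$
Y_{n,m}=\{(\xi,\eta)\in X^{[n+m]}\times\Xn\mid \eta\subset\xi,\
\Supp(I_\eta/I_\xi)=\{q\}\text{ for some }q\in Y\},
$$
and let $\rho(\xi,\eta)=q$. By (F1), the open part where
$q\notin\Supp\eta$ is irreducible of dimension $\dim Y+2n+m-1$. The
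part where $\eta$ has length $l>0$ at $q$ has dimension at most
$\dim Y+2(n-l)+(l-1)+(l+m-1)$, which is one less. We write $[Y_{n,m}]$
for the cycle given by the closure of the open part. On the open part
of $X_{n,m}$ the map $\rho$ is locally the projection of a product, so
$\rho^*[Y]\cap[X_{n,m}]=[Y_{n,m}]$.

For $\alpha\in H_T^*(X)$, the creation operator
\begin{equation}\label{eq:nak}
\fp_{-m}(\alpha)\,\beta
=\pr_{1*}\big((\rho^*\alpha\cup\pr_2^*\beta)\cap[X_{n,m}]\big)
\end{equation}
is therefore $\C[t]$-linear in $\alpha$, and is given by $[Y_{n,m}]$
when $\alpha=[Y]$. In particular it agrees with the operator of
\cite{QW}. It raises degrees by $2m-2+\deg\alpha$, and modulo $t$ it is
Nakajima's operator on ordinary cohomology. For $\alpha\in\Hx_1$ it
acts on $\Hx$; we let $\fp_m(\alpha)$ be its adjoint, and put
$\fp_0(\alpha)=0$.

The fixed point basis of $\Hx_1$ consists of the classes
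$\dia_i=-u^{-1}[\xi_i]$. Restriction to the fixed points shows that
\begin{equation}\label{eq:H1}
rt=\dia_0+\dots+\dia_{r-1},\qquad[\Sigma_i]=\dia_{i-1}-\dia_i.
\end{equation}

\subsection{The affine plane}

Subsections~\ref{sub:fixed} and~\ref{sub:nak} apply equally to $S$,
with partitions in place of $r$-tuples. In this case we write
$V=\bigoplus V_n$ for $\Hx$ and $v_\la$ for $[\la]$. The axes
$C=\{y=0\}$ and $C'=\{x=0\}$ have classes $u$ and $-u$, and the origin
has class $-u^2$. So we have four descriptions of one operator on $V$:
\begin{equation}\label{eq:P}
P_m:=u\,\fp_{-m}(1)=\fp_{-m}([C])=-\fp_{-m}([C'])=-u^{-1}\fp_{-m}([0]).
\end{equation}
Let $P_m^*$ be its adjoint.

\begin{lemma}\label{lem:four}
For all $m,k>0$ and $n\ge0$, the following hold.
\begin{enumerate}
\item[(i)] $\langle P_mv_\la,v_\mu\rangle=0$ unless $\la\subset\mu$.
\item[(ii)] $\langle P_mv_{(1^n)},v_{(1^{n+m})}\rangle=(-1)^{m-1}$.
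\item[(iii)] $\langle P_1^nv_\emptyset,v_\la\rangle>0$ for every
partition $\la$ of $n$.
\item[(iv)] $[P_m,P_k]=0$. The commutator $[P_m^*,P_k]$ vanishes if
$m\ne k$, and is a scalar on each $V_n$ if $m=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\la\not\subset\mu$, then $(\xi_\mu,\xi_\la)$ does not lie on
the correspondence, so \eqref{eq:matrix} vanishes.

(ii) The ideals $(f(x),\,y-g(x))$, with $f$ monic of degree $n$ and
$\deg g<n$, form a chart $\C^{2n}\subset S^{[n]}$ centered at
$\xi_{(1^n)}$. The torus scales the coefficients of $f$ with weights
$-u,\dots,-nu$ and those of $g$ with weights $u,\dots,nu$, where $g(0)$
has weight $u$. Let $(F,G)$ be the same coordinates on $S^{[n+m]}$. In
the product of these charts, $\{0\}_{n,m}$ is given by
$$
F=x^mf,\qquad G(0)=0,\qquad g=G\bmod f.
$$
These equations express $F$, $G(0)$ and $g$ as polynomial functions of
the other coordinates. So $\{0\}_{n,m}$ is smooth there, and its class
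restricts at the center to the product of the weights of $F$, $G(0)$
and $g$, namely
$$
(n+m)!\,(-u)^{n+m}\cdot u\cdot n!\,u^n.
$$
Multiply by $-u^{-1}$ and apply \eqref{eq:matrix}.

(iii) The projection $S_{n,1}\to S^{[n+1]}$ has degree $n+1$. Hence
$P_1^nv_\emptyset=n!\,u^n$, and by \eqref{eq:star} its pairing with
$v_\la$ is $n!/h(\la)$.

(iv) Let $Z$ be $\sum_n[C_{n,m}]$ or its transpose, and let
$Z'=\sum_n[C'_{n,k}]$. Up to an overall sign, $Z$ acts as $P_m$ or
$P_m^*$, and $Z'$ acts as $P_k$. It suffices to show that on
$S^{[a]}\times S^{[b]}$ the class $Z\circ Z'-Z'\circ Z$ is zero if
$a\ne b$, and a multiple of the diagonal if $a=b$.

In either order, a point of the fiber product is a triple
$(\xi,\zeta,\eta)$ in which $\xi$ arises from $\eta$, by way of
$\zeta$, through one modification at a point $q\in C$ and one at a
point $q'\in C'$. If $q=q'$, this point is the origin. Therefore
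$\Supp\zeta\subset\Supp\xi\cup\Supp\eta\cup\{0\}$. By (F1), $\pr_{13}$
is proper on the fiber product, so both convolutions are defined.

Let $W$ be the closed set of pairs $(\xi,\eta)$ which agree away from
the origin. For a triple over a pair outside $W$ we have $q\ne q'$.
These are the two points where the lengths of $\xi$ and $\eta$ differ,
and they cannot be interchanged since $C\cap C'=\{0\}$. So the pair has
exactly one triple over it in each order. Choose a ball $B$ about $q$
and a disjoint open set $B'$ containing $q'$ and the rest of the
supports, and split the Hilbert schemes accordingly. Locally $Z$ and
$Z'$ become $Z_B\times\Delta$ and $\Delta\times Z'_{B'}$, where
$\Delta$ denotes a diagonal. In either order their intersection is
generically transversal and projects isomorphically onto
$Z_B\times Z'_{B'}$. Thus outside $W$ the two convolutions are given
by the same invariant cycle.

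Their difference therefore comes from the equivariant Borel--Moore
homology of $W$ in degree $2(a+b)$. By (F1), the pairs in $W$ whose
common part away from the origin has length $j$ form a set of dimension
$$
2j+\max(a-j-1,0)+\max(b-j-1,0).
$$
This is less than $a+b$ unless $j=a=b$. So the homology group is zero
for $a\ne b$, and is spanned by the diagonal for $a=b$.
\end{proof}

\subsection{A characterization of Schur functions}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions, in
the notation of \cite[Chapter I]{Mac}. The Schur functions $s_\la$ are
orthonormal for the form
$\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu$. We need the
identities
\begin{gather}
\sum_{\mu\vdash n}z_\mu^{-1}=1,\qquad
e_n=\sum_{\mu\vdash n}(-1)^{n-\ell(\mu)}z_\mu^{-1}p_\mu,\qquad
s_\la=\det(e_{\la'_i-i+j}),\label{eq:sym}\\
h_\nu=s_\nu+\sum_{\la>\nu}K_{\la\nu}s_\la,\label{eq:kostka}
\end{gather}
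where $>$ is the dominance order. Also
$\langle p_1^n,s_\la\rangle>0$ for $\la\vdash n$, since this number
counts standard tableaux.

\begin{proposition}\label{prop:rigid}
Let $V$ be a complex vector space with a symmetric bilinear form and an
orthonormal basis $\{v_\la\}$ indexed by all partitions, graded by
$|\la|$. Let $P_m$, $m>0$, be operators of degree $m$ with the
properties {\rm(i)--(iv)} of Lemma~\ref{lem:four}. Then the map
$$
\psi:\Lambda\to V,\qquad
\psi(p_\mu)=P_{\mu_1}P_{\mu_2}\cdots v_\emptyset,
$$
intertwines multiplication by $p_m$ with $P_m$, and
$\psi(s_\la)=v_\la$ for every $\la$.
\end{proposition}

\begin{proof}
The first assertion holds because the $P_m$ commute.

\smallskip\noindent
{\em Step 1: $\psi$ is an isometry and $\psi(e_n)=v_{(1^n)}$.}
For $k>m$, the operator $P_k$ commutes with $[P_m^*,P_m]$ by (iv), and
is nonzero on every $V_n$ by (ii). So $[P_m^*,P_m]$ is the same scalar
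on $V_n$ and $V_{n+k}$. It is therefore a single scalar $\kappa_m$ on
$V$. Now (iv) gives the first formula below, and (i) and (ii) give the
second:
\begin{equation}\label{eq:two}
\langle\psi p_\mu,\psi p_\nu\rangle
=\delta_{\mu\nu}\,z_\mu\prod_i\frac{\kappa_{\mu_i}}{\mu_i},\qquad
\langle\psi p_\mu,v_{(1^n)}\rangle=(-1)^{n-\ell(\mu)}
\quad(\mu\vdash n).
\end{equation}
Assume inductively that $\kappa_m=m$ for $m<n$. The vectors
$\psi p_\mu$ with $\mu\vdash n$ and $\mu\ne(n)$ then span a
nondegenerate hyperplane of $V_n$. The vector $\psi p_n$ is nonzero and
orthogonal to it, so it completes an orthogonal basis. Parseval's
identity for $v_{(1^n)}$ reads
$$
1=\frac1{\kappa_n}+\sum_{\mu\vdash n,\ \mu\ne(n)}\frac1{z_\mu}.
$$
By \eqref{eq:sym}, $\kappa_n=z_{(n)}=n$. Thus $\psi$ is a bijective
isometry, and comparing \eqref{eq:two} with \eqref{eq:sym} gives
$\psi(e_n)=v_{(1^n)}$. From now on we identify $V$ with $\Lambda$.
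Property (i) becomes
\begin{equation}\label{eq:ideal}
\Lambda\cdot v_\mu\subset\Span\{v_\la\mid\la\supset\mu\}.
\end{equation}

\smallskip\noindent
{\em Step 2: for every $k$,}
\begin{equation}\label{eq:rows}
\Span\{s_\la\mid\ell(\la)\le k\}=\Span\{v_\la\mid\ell(\la)\le k\}.
\end{equation}
If $\ell(\la)>k$, the first row of the determinant in \eqref{eq:sym}
consists of elements $e_j=v_{(1^j)}$ with $j>k$. By \eqref{eq:ideal},
$\Span\{s_\la\mid\ell(\la)>k\}$ is contained in
$\Span\{v_\la\mid\ell(\la)>k\}$. The two have the same dimension in
each degree, so they are equal. Take orthogonal complements.

\smallskip\noindent
{\em Step 3: $s_\la=v_\la$.}
Fix a partition $\nu$ and an integer $k$. By \eqref{eq:kostka} and
\eqref{eq:rows}, the product $h_{\nu_1}\cdots h_{\nu_k}$ is a
combination of vectors $v_\mu$ with $\ell(\mu)\le k$ and
$|\mu|=\nu_1+\dots+\nu_k$. This product divides $h_\nu$. So if $v_\la$
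occurs in $h_\nu$, then by \eqref{eq:ideal} $\la$ contains such a
$\mu$, and
$$
\la_1+\dots+\la_k\ge\nu_1+\dots+\nu_k.
$$
As $k$ is arbitrary, $h_\nu\in\Span\{v_\la\mid\la\ge\nu\}$. Inverting
\eqref{eq:kostka} gives the same for $s_\nu$. The transition matrix
between our two orthonormal bases is thus triangular as well as
orthogonal, so $s_\la=\pm v_\la$. Both $s_\la$ and $v_\la$ pair
positively with $p_1^{|\la|}$, the latter by (iii). Hence the sign
is $+$.
\end{proof}

\subsection{The Fock space}

We return to the surface $X$.

\begin{theorem}\label{th:fock}
The isometry $\Hx\to\Lambda^{\otimes r}$ which sends $[\la]$ to
$s_{\la^0}\otimes\dots\otimes s_{\la^{r-1}}$ takes $\fp_{-m}(\dia_i)$,
$m>0$, to multiplication by $p_m$ in the $i$-th factor. In particular,
$$
[\fp_m(\alpha),\fp_k(\beta)]
=m\,\delta_{m,-k}\langle\alpha,\beta\rangle\,\mathrm{Id}
\qquad(m,k\in\Z,\ \alpha,\beta\in\Hx_1),
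$$
and $\Hx$ is an irreducible module over this Heisenberg algebra.
\end{theorem}

\begin{proof}
The operator $\fp_{-m}(\dia_i)$ is given by the class
$-u^{-1}[\{\xi_i\}_{n,m}]$. Choose disjoint balls $B_j\subset X_j$
about the points $\xi_j$, stable under the circle $U(1)\subset T$.
Since $H_T^*=H_{U(1)}^*$, we may compute the restriction of this class
to $(\xi_\mu,\xi_\la)$ in the neighborhood
$$
\prod_j\Big(B_j^{[|\mu^j|]}\times B_j^{[|\la^j|]}\Big).
$$
There the correspondence is empty unless
$|\mu^j|=|\la^j|+m\delta_{ij}$ for all $j$. In that case it is the
product of $\{0\}_{|\la^i|,m}$ in the $i$-th factor with the diagonals
in the others. The right side of \eqref{eq:matrix} factors in the same
way. So under $[\la]\mapsto\bigotimes_jv_{\la^j}$, the operator
$\fp_{-m}(\dia_i)$ becomes $P_m$ acting in the $i$-th factor of
$V^{\otimes r}$. Now apply Lemma~\ref{lem:four} and
Proposition~\ref{prop:rigid}. The last assertions follow because the
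adjoint of $p_m$ on $\Lambda$ is $m\,\partial/\partial p_m$.
\end{proof}

\section{\bf The ring isomorphisms}\label{sec:isom}

\subsection{Wreath products and their class algebras}

Identify $\G$ with the group generated by
$\varepsilon=e^{2\pi\sqrt{-1}/r}$. Its irreducible characters are
$\g_k(\varepsilon^i)=\varepsilon^{ik}$, $0\le k<r$. The function
$c^i=\sum_k\varepsilon^{-ik}\g_k$ equals $r$ at $\varepsilon^i$ and
vanishes elsewhere. The conjugacy classes of $\G_n$ are indexed by
their types $\la\in\Pnr$, where $\la^i$ lists the lengths of the cycles
with cycle-product $\varepsilon^i$.

Induction makes $\mathbb R_\G=\bigoplus_nR(\G_n)$ a commutative graded
ring. For $\g\in R(\G)$ and $m>0$, let $\sigma_m(\g)\in R(\G_m)$ take
the value $m\g(\varepsilon^i)$ on $m$-cycles with cycle-product
$\varepsilon^i$, and vanish on all other classes. The Heisenberg
operator $\fa_{-m}(\g)$ is the induction product with $\sigma_m(\g)$,
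and $\fa_m(\g)$ is its adjoint for the form in which the irreducible
characters are orthonormal \cite{FJW}. We put $\fa_0(\g)=0$.

The classical character theory of $\G_n$
\cite[Chapter I, Appendix B]{Mac} gives a ring isomorphism
\begin{equation}\label{eq:char}
\mathbb R_\G\cong\Lambda^{\otimes r}.
\end{equation}
It takes $\sigma_m(\g_i)$ to $p_m$ in the $i$-th factor, and the
irreducible character $s_\la$, $\la\in\Pnr$, to
$\bigotimes_is_{\la^i}$. The degree of $s_\la$ is $n!/h(\la)$. Since
$|\G_n|=r^nn!$, the convolution product
$(\beta\circ\beta')(g)=\sum_{g'}\beta(gg'^{-1})\beta'(g')$ of the class
algebra $R(\G_n)$ satisfies
\begin{equation}\label{eq:conv}
s_\la\circ s_\mu=\delta_{\la\mu}\,r^nh(\la)\,s_\la.
\end{equation}

\subsection{The equivariant cohomology rings}

For $\la\in\Pnr$ write
$$
\fp_{-\la}(\alpha_0,\dots,\alpha_{r-1})
=\prod_i\prod_j\fp_{-\la^i_j}(\alpha_i)\,\vac,
$$
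and likewise with $\fa$ in place of $\fp$. With
$\dia'_i=\sum_k\varepsilon^{-ik}\dia_k$, the monomial bases of
\cite{QW} are
\begin{align*}
\fp_{-\la}&=\fp_{-\la}(\dia_0,\dots,\dia_{r-1}),&
\fa^R_{-\la}&=\fa_{-\la}(\g_0,\dots,\g_{r-1}),\\
\fp'_{-\la}&=\fp_{-\la}(\dia'_0,\dots,\dia'_{r-1}),&
\fa_{-\la}&=\fa_{-\la}(c^0,\dots,c^{r-1}).
\end{align*}

\begin{theorem}[{\cite[Theorem 3.4]{QW}}]\label{th:equiv}
The linear map $\phi:\Hx_n\to R(\G_n)$ with $\phi([\la])=s_\la$ is a
ring isomorphism and an isometry. The resulting map
$\Hx\to\mathbb R_\G$ intertwines $\fp_m(\dia_i)$ with $\fa_m(\g_i)$ for
all $m$ and $i$, and
$$
\phi(\fp_{-\la})=\fa^R_{-\la},\qquad\phi(\fp'_{-\la})=\fa_{-\la}.
$$
\end{theorem}

\begin{proof}
The map $\phi$ matches orthonormal bases, and it is multiplicative by
\eqref{eq:star} and \eqref{eq:conv}. By Theorem~\ref{th:fock} and
\eqref{eq:char}, it intertwines the creation operators, hence also
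their adjoints. Applying creation operators to $\vac$ gives the last
two formulas.
\end{proof}

\subsection{The ordinary cohomology rings}

Let $R^d\subset R(\G_n)$ consist of the functions supported on the
classes whose type $\la$ has $\deg\la=d$. Let $\mathcal G^*_\G(n)$ be
the graded ring associated with the filtration
$R^{\le d}=\bigoplus_{j\le d}R^j$. (The proof below shows in passing
that this filtration is multiplicative.) Define
\begin{align*}
\mathfrak b_{-\la}
&=\fa_{-\la}(c^0,\,\g_0-\g_1,\dots,\g_{r-2}-\g_{r-1})\in R(\G_n),\\
\tilde{\mathfrak q}_{-\la}
&=\fp_{-\la}(r\cdot1_X,\,[\Sigma_1],\dots,[\Sigma_{r-1}])
\in H_T^{2\deg\la}(\Xn),
\end{align*}
and let $\mathfrak q_{-\la}\in H^*(\Xn)$ be the Nakajima monomial
obtained by reducing $\tilde{\mathfrak q}_{-\la}$ modulo $t$.

By the formula for an induced function, $\fa_{-\la}$ is a nonzero
multiple of the characteristic function of the class of type $\la$. So
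the $\fa_{-\la}$ with exactly $n-d$ factors of the form $\fa_{-m}(c^0)$
are a basis of $R^d$. Both $\{c^i\}_{i\ge1}$ and
$\{\g_{i-1}-\g_i\}_{i\ge1}$ are bases of the space of functions on $\G$
vanishing at the identity. Hence the $\mathfrak b_{-\la}$ with
$\deg\la=d$ are also a basis of $R^d\cong\mathcal G^d_\G(n)$.

\begin{theorem}[{\cite[Theorem 3.5]{QW}}]\label{th:ord}
The classes $\mathfrak q_{-\la}$, $\la\in\Pnr$, form a basis of
$H^*(\Xn)$. The map $\mathfrak q_{-\la}\mapsto\mathfrak b_{-\la}$ is a
ring isomorphism $H^*(\Xn)\to\mathcal G^*_\G(n)$ which takes
$H^{2d}(\Xn)$ onto $\mathcal G^d_\G(n)$.
\end{theorem}

\begin{proof}
The subspaces $F^d=t^{n-d}H_T^{2d}(\Xn)$ filter the ring $\Hx_n$. We
have
$$
F^d/F^{d-1}\cong H_T^{2d}(\Xn)/tH_T^{2d-2}(\Xn)=H^{2d}(\Xn),
$$
and $\star$ induces the cup product on these quotients. Since
$c^0=\sum_k\g_k$, Theorem~\ref{th:equiv} and \eqref{eq:H1} give
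$$
\phi\big(t^{\ell(\la^0)}\,\tilde{\mathfrak q}_{-\la}\big)
=\mathfrak b_{-\la}.
$$
The argument of $\phi$ lies in $F^{\deg\la}$, and its image in the
graded quotient is $\mathfrak q_{-\la}$. It follows that
$R^{\le d}\subset\phi(F^d)$, and equality holds because the dimensions
agree by (F3). Now pass to the associated graded rings.
\end{proof}

\section{\bf The $\tau$-functions of intersection numbers}
\label{sec:tau}

\subsection{Chern characters}

Fix $p=\sum_in_i\dia_i$ with $n_i\in\Z$. Each $\dia_i$ is the class of
an invariant divisor, so there is an equivariant line bundle
$\mathcal O(p)$ with first Chern class $p$. Its weight at $\xi_i$ is
$n_irt$. Twisting by $\mathcal O(p)$ identifies $\Xn$ with the moduli
space $\mathcal M(p,n)$ of subsheaves of $\mathcal O(p)$ of
colength~$n$.

Let $L_0,\dots,L_{r-1}$ be the tautological line bundles of the McKay
correspondence. Their fibers at $\xi_i$ are the isotypic components of
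$\C[z_1,z_2]/(z_1^{i+1},z_1z_2,z_2^{r-i})$, where $z_1,z_2$ have
weights $t,-t$ (cf.\ \cite{IN}). So $L_k|_{\xi_i}$ has weight
$a(k,i)t$, with $a(k,i)=k-r$ for $i<k$ and $a(k,i)=k$ otherwise.

Put $\varsigma(z)=e^{z/2}-e^{-z/2}$. The modified Chern characters
$\widetilde\ch_{k;m}\in\Hx_n$ of \cite{QW} are defined by
\begin{gather*}
\ch_k(z)=\sum_{m\ge0}t^{n-m}
\ch^T_m\big((L_k\otimes\mathcal O(p))^{[n]}\big)z^m
+t^n\sum_ie^{a(k,i)z}\,\frac{e^{n_irz}-1}{\varsigma(rz)^2},\\
\sum_m\widetilde\ch_{k;m}z^m
=\frac{e^{-kz}\ch_k(z)-e^{-(k+1)z}\ch_{k+1}(z)}{1-e^{-rz}},
\end{gather*}
where $\ch_r(z)=\ch_0(z)$.

The cell $(j,l)$ in row $j$ and column $l$ corresponds to the function
$x^{j-1}y^{l-1}$, of weight $(j-l)rt$. So the $\star$-product with
$\ch_k(z)$ multiplies $[\la]$ by $\sum_ie^{a(k,i)z}E(\la^i,n_i)$, where
$$
E(\nu,d)=\sum_{(j,l)\in\nu}e^{(d+j-l)rz}
+\frac{e^{drz}-1}{\varsigma(rz)^2}.
$$
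In the difference defining $\widetilde\ch_{k;m}$, the terms with
$i\ne k$ cancel. Hence
\begin{equation}\label{eq:eigen}
\sum_mz^m\,\widetilde\ch_{k;m}\star[\la]=E(\la^k,n_k)\,[\la].
\end{equation}

\subsection{The $2$-Toda hierarchy}

The charge $d$ part of the fermionic Fock space is a copy of $\Lambda$,
with vacuum $|d\rangle$, in which $s_\nu$ is the state with occupied
levels $\nu_j-j+d+\frac12$, $j\ge1$ (cf.\ \cite{MJD}). Let $E_{l,l}$ be
the normally ordered occupation number of the level $l$, and set
$$
\mathcal E(z)=\sum_m\mathcal E_mz^m
=\frac1{\varsigma(rz)}\sum_{l\in\Z+1/2}e^{lrz}E_{l,l}.
$$
Summing a geometric progression along each row of $\nu$ gives
$$
E(\nu,d)=\frac1{\varsigma(-rz)}\sum_{j\ge1}
\Big(e^{-(\nu_j-j-d+1/2)rz}-e^{-(-j+1/2)rz}\Big),
$$
where all but finitely many exponentials cancel. This is the eigenvalue
of $\mathcal E(-z)$ on $s_\nu$ in charge $-d$.

For a sequence of variables $\mathbf t=(\mathbf t_m)_{m>0}$, let
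$\G_-(\mathbf t)$ be multiplication by
\begin{equation}\label{eq:gamma}
\exp\Big(\sum_{m>0}\frac{\mathbf t_mp_m}m\Big)
=\sum_\nu\frac{\mathbf t_\nu p_\nu}{z_\nu},
\end{equation}
and let $\G_+(\mathbf t)$ be its adjoint. We use the standard fermionic
construction of solutions \cite{UT,Ok}: if $A$ is a formal linear
combination of the $E_{l,l}$, then the sequence
$\langle d|\G_+(\mathbf t)e^A\G_-(\mathbf s)|d\rangle$, $d\in\Z$, is a
$\tau$-function of the $2$-Toda hierarchy, with times $\mathbf t_m/m$
and $-\mathbf s_m/m$.

Take sequences of variables $\mathbf x_k,\mathbf t_k,\mathbf s_k$ for
$0\le k<r$. For $\la\in\Pnr$ put $z_\la=\prod_kz_{\la^k}$ and
$\mathbf t_\la=\prod_{k,j}\mathbf t_{k,\la^k_j}$, and define
$\mathbf s_\la$ likewise. With the exponential formed in the ring
$\Hx_n$, let
$$
\tau(\mathbf x,\mathbf t,\mathbf s,p)
=\sum_n\sum_{\la,\mu\in\Pnr}
\frac{\mathbf t_\la\mathbf s_\mu}{z_\la z_\mu}
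\Big\langle\fp_{-\la},\
\exp\Big(\sum_k\sum_{m\ge0}\mathbf x_{k,m}\widetilde\ch_{k;m}\Big)
\star\fp_{-\mu}\Big\rangle.
$$

\begin{theorem}[{cf.\ \cite[Theorem 5.5]{QW}}]\label{th:tau}
We have
$\tau(\mathbf x,\mathbf t,\mathbf s,p)=\prod_k\tau^{(k)}_{-n_k}$, where
$$
\tau^{(k)}_d=\Big\langle d\,\Big|\,\G_+(\mathbf t_k)
\exp\Big(\sum_{m\ge0}(-1)^m\mathbf x_{k,m}\mathcal E_m\Big)
\G_-(\mathbf s_k)\,\Big|\,d\Big\rangle.
$$
For each $k$, the sequence $(\tau^{(k)}_d)_{d\in\Z}$ is a
$\tau$-function of the $2$-Toda hierarchy.
\end{theorem}

\begin{proof}
Identify $\Hx$ with $\Lambda^{\otimes r}$ by Theorem~\ref{th:fock}, and
place the $k$-th factor in charge $-n_k$. By \eqref{eq:gamma}, the sum
$\sum_\mu z_\mu^{-1}\mathbf s_\mu\fp_{-\mu}$ becomes
$\bigotimes_k\G_-(\mathbf s_k)|{-n_k}\rangle$, and similarly for
$\mathbf t$. By \eqref{eq:eigen}, the $\star$-product with
$\widetilde\ch_{k;m}$ becomes $(-1)^m\mathcal E_m$ in the $k$-th
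factor. This gives the product formula. Each $\mathcal E_m$ is a
combination of the $E_{l,l}$, so the last assertion follows.
\end{proof}

\begin{remark}
Theorem~\ref{th:tau} differs from the statement in the arXiv version of
\cite{QW} in two normalizations. First, the denominators $z_\la z_\mu$
required by \eqref{eq:gamma} are omitted there. Second, a cell is given
there the weight $(l-j)rt$, whereas the labeling (F2), which is also
the one used there, gives $(j-l)rt$. Changing this sign transposes the
partitions, so the operator formula printed there equals our
$\tau(\mathbf x,-\mathbf t,-\mathbf s,p)$. Neither point affects
Theorems~\ref{th:equiv} and~\ref{th:ord}.
\end{remark}

\end{document}
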